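# Causal Solutions of the Nonlocal Field Equations with a Running Newton's G

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

A scale-dependent Newton's constant can be described covariantly by letting the inverse d'Alembertian, raised to a power $1/2\nu$, act on the energy-momentum tensor. The cosmology of these equations has so far rested on a formal late-time solution with scale factor $a\sim t^{1/2}$. Here the full nonlinear initial value problem is treated, with retarded boundary conditions at a time $t_0$ and for every $0<\nu<1$. We prove that if $t_0$ is small compared with the scale $\xi$ of the running, a flat dust universe ends in a curvature singularity at a time $t_f\ll\xi$, which we determine up to a bounded factor. Near that time $a=(t_f-t)^{\alpha+o(1)}$ with $\alpha=(-3\pm\sqrt{57})/8$, independently of $\nu$. Anti-screening gives recollapse, and screening gives a big rip. Neither is prevented by a cosmological constant or an infrared regulator of scale $\xi$. For anti-screening of arbitrary strength, we show that the matter density reaches zero within an explicit time.

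## 1 Introduction

If gravity has a non-trivial ultraviolet fixed point, Newton's constant should vary as a power of the distance. Hamber and Williams [1,2] proposed covariant field equations for this effect, which we write as

$$R_{\mu\nu}-\tfrac12 g_{\mu\nu}R+\Lambda g_{\mu\nu}=8\pi G\left[1+\gamma\,(-\Box+m^2)^{-\sigma/2}\right]T_{\mu\nu},\qquad \sigma=\frac1\nu,\quad \gamma=\frac{c_\Box}{\xi^{\sigma}} . \tag{1.1}$$

The original equations have $m=0$. The infrared regulated version discussed by Hamber and Toriumi [3] has $m=1/\xi$ and $\Lambda=3/\xi^2$. Lattice results favor anti-screening, $\gamma>0$, with $\sigma\approx3$. We assume only $\sigma>1$, which covers all the estimates collected in [1].

In [1] the operator was evaluated on powers of $t$ by continuation from integer exponents. Matching powers at large times gave, for dust and $\Lambda=0$,

$$a\sim t^{1/2},\qquad \rho\sim t^{-2-\sigma},\qquad p_{vac}=\tfrac13\rho_{vac}, \tag{1.2}$$

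where $\rho_{vac}$ and $p_{vac}$ are the nonlocal parts of the source. The fast decay of $\rho$ was read as a sign of acceleration. The resulting effective Friedmann equations, with $\delta G/G\sim(t/\xi)^\sigma$, underlie the later work on density perturbations [3]. Power matching cannot tell, however, whether a universe that starts out classically ever reaches (1.2).

Two later developments bear on this question. López Nacir and Mazzitelli [4] gave a causal definition of the fractional operator, and evaluated it on scalars in several fixed backgrounds. Modesto and Tsujikawa [5] and Ferreira and Maroto [6] found that $\Box^{-1}$ acting on a tensor has a growing cosmological mode, a result extended to other operators in [7]. Refs. [6,7] work on a prescribed background, and [6] asks for a self-consistent analysis of the growth. Ref. [5] treats a different model, involving the transverse part of $\Box^{-1}$ acting on the Einstein tensor. It finds a big rip by an asymptotic ansatz and numerical integration. Cosmologies of a different fractional theory have recently been obtained through an ansatz for the curvature [8]. We know of no earlier determination of the nonlinear causal evolution under (1.1).

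In this paper we determine that evolution without an ansatz. Section 2 converts (1.1) into two wave equations in one auxiliary space dimension. These obey a comparison principle, which gives in Section 3 a bound valid for any $\gamma>0$. Sections 4 to 6 follow a flat dust universe from the matter era to its final singularity, for either sign of $\gamma$. The main difficulty is to keep the comparison principle valid while the expansion reverses, and this is dealt with in Appendix B. The results are collected in Section 7.

## 2 Effective Field Equations and the Retarded d'Alembertian

We set $8\pi G=1$ and use the Robertson-Walker metric with signature $(-+++)$, scale factor $a$, spatial curvature $k$ and $H=\dot a/a$. If $T_{\mu\nu}$ has perfect fluid form, then so does $\Box T_{\mu\nu}$. Its density is $6H^2(\rho+p)-3H\dot\rho-\ddot\rho$ and its pressure is $2H^2(\rho+p)-3H\dot p-\ddot p$ (Section 4 of [1]). As noted in [5,6], this action is diagonal on

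$$J_0=\rho-3p,\qquad J_2=\rho+p,$$

where $-\Box+m^2$ reduces respectively to

$$L_0=\partial_t^2+3H\partial_t+m^2,\qquad L_2=L_0-8H^2 . \tag{2.1}$$

With $X_j=\gamma L_j^{-\sigma/2}J_j$, the field equations become

$$3H^2+\frac{3k}{a^2}=\Lambda+\tilde\rho,\qquad 2\dot H+3H^2+\frac{k}{a^2}=\Lambda-\tilde p, \tag{2.2}$$

where $\tilde\rho=\rho+\rho_{vac}$, $\tilde p=p+p_{vac}$ and

$$\rho_{vac}=\tfrac14(X_0+3X_2),\qquad p_{vac}=\tfrac14(X_2-X_0). \tag{2.3}$$

They imply the conservation law $\dot{\tilde\rho}=-3H(\tilde\rho+\tilde p)$.

To define the fractional power we add a coordinate $x\in\mathbb R$, in the spirit of the extension methods of [9,10]. Let $X_j(t,x)$ solve

$$(L_j-\partial_x^2)X_j=\gamma J_j(t)f(x),\qquad f(x)=\frac{|x|^{\sigma-2}}{\Gamma(\sigma-1)}, \tag{2.4}$$

with zero Cauchy data at $t_0$. The quantities in (2.3) are its values at $x=0$. In terms of $v=a^{3/2}$ and $U_j=vX_j$,

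$$(\partial_t^2-\partial_x^2-q_j)U_j=\gamma vJ_jf,\qquad q_0=\frac{\ddot v}{v}-m^2,\qquad q_2=q_0+8H^2, \tag{2.5}$$

while the second of Eqs. (2.2) reads

$$\ddot v=\tfrac34\left(\Lambda-\tilde p-k/a^2\right)v . \tag{2.6}$$

Write the retarded Green's function of (2.5) as $\frac12W_j(t,t',x)$ for $|x|\le t-t'$. Then

$$U_j(t,0)=\gamma\int_{t_0}^tK_j(t,t')\,(vJ_j)(t')\,dt',\qquad K_j(t,t')=\int_0^{t-t'}W_j(t,t',x)f(x)\,dx . \tag{2.7}$$

This is the retarded operator of [4]. Indeed, replacing $f$ by $\cos\mu x$ in (2.4) gives the retarded inverse of $L_j+\mu^2$, and for $1<\sigma<2$

$$f(x)=\frac2\pi\sin\frac{\pi\sigma}2\int_0^\infty\mu^{1-\sigma}\cos\mu x\,d\mu ,$$

which is the superposition of massive propagators used there. The kernel $K_j$ is analytic for ${\rm Re}\,\sigma>1$, so it continues that definition to all larger $\sigma$. At $\sigma=2n+2$ the function $f$ is the coefficient of $(-\mu^2)^n$ in $\cos\mu x$, and one recovers $L_j^{-n-1}$.

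It is useful to compare this with the prescription of [1]. For $m=0$ and $a\propto t^\alpha$ one has $L_jt^\beta=(\beta-\beta_+)(\beta-\beta_-)t^{\beta-2}$, where $\beta_+\ge\beta_-$ are the roots of $\beta^2+(3\alpha-1)\beta-4j\alpha^2$. Continuation from integer powers therefore gives, in both channels,

$$L_j^{-\sigma/2}t^\beta=2^{-\sigma}\,t^{\beta+\sigma}\prod_\pm\frac{\Gamma\big(1+(\beta-\beta_\pm)/2\big)}{\Gamma\big(1+(\beta+\sigma-\beta_\pm)/2\big)} . \tag{2.8}$$

By the explicit Green's function (A.6), the integral (2.7) converges as $t_0\to0$ exactly when $\beta>\beta_+-2$. It then equals (2.8) by Carlson's theorem: at $t=1$ and after multiplication by $\Gamma(\sigma-1)$, both are polynomially bounded for ${\rm Re}\,\sigma\ge2$, and they agree at even integers. But $\beta_+>0$ for $j=2$. Neither the classical density $t^{-2}$ nor the density in (1.2) is therefore in the range of convergence, and the initial time must be kept.

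Finally, let $p=w(t)\rho$ with $w$ continuous. The first of Eqs. (2.2) expresses $\rho$ through $v$, $\dot v$ and $U_j(t,0)$. Since the propagation speed is finite, $f$ may be cut off at large $|x|$ on any bounded time interval, and it is then integrable. D'Alembert's formula turns (2.5) and (2.6) into a Volterra system for $(v,\dot v,U_0,U_2)$ that is locally Lipschitz in the supremum norm. Picard iteration gives a unique local solution, with $U_j$ even in $x$ and of class $C^1$. Because (2.5) is linear in $U_j$, the solution continues as long as $a$, $1/a$, $H$ and $X_j(t,0)$ remain bounded.

## 3 Vacuum Polarization at Arbitrary Coupling

In this section we assume

$$\gamma>0,\quad k\le0,\quad 0\le m^2\le\tfrac34\Lambda,\quad 0\le w(t)\le\tfrac13,\quad H(t_0)>0,\quad\rho(t_0)>0 . \tag{3.1}$$

This includes both $m=\Lambda=0$ and $m^2=\Lambda/3$. Consider the maximal interval $[t_0,t_z)$ on which the solution exists and $\rho$, $\tilde\rho$ and $\tilde\rho+\tilde p$ are positive. There $H\ge\sqrt{\tilde\rho/3}$, so the function $\lambda=\frac12\sqrt{3\tilde\rho}$ obeys $\lambda\le\frac32H$. The conservation law then gives

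$$\dot\lambda+\lambda^2=-\frac{9H}{8\lambda}(\tilde\rho+\tilde p)+\tfrac34\tilde\rho\;\le\;-\tfrac34\tilde p\;\le\; q_0 . \tag{3.2}$$

By Appendix A this implies $0\le W_0\le W_2$. Since $0\le J_0\le J_2$, it follows that $0\le X_0\le X_2$, and hence

$$0\le p_{vac}\le\tfrac13\rho_{vac},\qquad \tfrac34X_2\le\rho_{vac}\le X_2 . \tag{3.3}$$

In particular $\ddot a/a\le\Lambda/3-\tilde\rho/6$. The vacuum polarization thus decelerates the expansion.

From (3.3) we have $0\le\tilde p\le\tilde\rho/3$, so $a^3\tilde\rho$ cannot increase and $a^4\tilde\rho$ cannot decrease. On bounded time intervals the continuation criterion is therefore met, and $\tilde\rho$ stays away from zero. If $t_z$ is finite, the solution is regular there and $\rho(t_z)=0$.

To bound $t_z$, note that $q_2\ge8H^2-\tilde\rho/4>0$. By Appendix A, the ratio $K_2(t,t')/(t-t')^{\sigma-1}$ is then nondecreasing in $t$ and at least $1/\Gamma(\sigma)$. Put $U(t)=U_2(t,0)$. Since $(t-t')/(t-t_0)$ increases with $t$, the ratio $U(t)/(t-t_0)^{\sigma-1}$ is also nondecreasing.

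Fix $\bar t\in(t_0,t_z)$ and write $t=t_0+\theta(\bar t-t_0)$ with $0\le\theta\le1$. Because $v\tilde\rho$ decreases, (3.3) gives

$$(v\rho)(t)\ge(v\tilde\rho)(\bar t)-U(t)\ge\left(\tfrac34-\theta^{\sigma-1}\right)U(\bar t).$$

Insert this bound, together with $J_2\ge\rho>0$, in (2.7) at time $\bar t$. Dividing by $U(\bar t)>0$ and letting $\bar t\to t_z$, one finds

$$\gamma\,(t_z-t_0)^\sigma\le\frac{\Gamma(\sigma)}{I_\sigma},\qquad I_\sigma=\int_0^1(1-\theta)^{\sigma-1}\max\left(\tfrac34-\theta^{\sigma-1},0\right)d\theta>0 . \tag{3.4}$$

For $\nu=1/3$ one has $I_3\ge\frac14-\frac1{30}=\frac{13}{60}$, and therefore

$$t_z-t_0<2.1\;c_\Box^{-1/3}\,\xi . \tag{3.5}$$

Under (3.1), then, no solution keeps a positive matter density for all time, whatever the initial density and the size of the coupling.

## 4 Running of G in the Matter Era

One may object that only the dressed tensor is conserved, so that the sign of $\rho$ need not matter. From now on we impose no condition on that sign and follow the metric itself. We take $k=0$ and $p=0$, and allow either sign $s=\pm1$ of $\gamma$. The origin of time is fixed by $H(t_0)=2/(3t_0)>0$. Define

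$$\kappa=\frac{\sqrt{137}-3}{6}\approx1.45,\qquad t_*=\left(\frac{t_0^\kappa}{|\gamma|}\right)^{1/(\sigma+\kappa)},\qquad \epsilon=\max\left\{\frac{t_0}{t_*},\,(|\Lambda|+m^2)t_*^2\right\}. \tag{4.1}$$

Here $\kappa(\kappa+1)=32/9$, and $t^\kappa$ is the growing mode of [5,6].

Our only further assumption is that $\epsilon$ is smaller than a constant depending on $\nu$. For fixed $c_\Box\ne0$, $\Lambda\xi^2$ and $m\xi$, this holds once $t_0/\xi$ is small enough. We choose units with $t_*=1$, so that $|\gamma|=t_0^\kappa$. The letters $c$ and $C$ denote positive constants depending only on $\nu$, and $\asymp$ means that a ratio lies between two such constants.

Normalize $v(t_0)=t_0$, so that $\dot v(t_0)=1$. Suppose provisionally that $|X_j(\cdot,0)|\le1$ up to a small time $t$. Then $|\ddot v/v|\le1$ by (2.6), whence $v=t(1+O(t^2))$ and $\dot v=1+O(t^2)$. Uniformly in $t_0$,

$$\rho=\frac4{3t^2}+O(1),\qquad q_0=O(1),\qquad q_2=\frac{\kappa(\kappa+1)}{t^2}+O(1). \tag{4.2}$$

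It follows that $W_0=1+O(t^2)$. Also, for a large fixed $\eta$ and $\eta t\le1$, the function $q_2/\kappa(\kappa+1)$ lies between $\eta^2/\sinh^2\eta t$ and $\eta^2/\sin^2\eta t$. Hence $W_2$ lies between the two corresponding Legendre functions (A.5). Both of their arguments are $\zeta_0(1+O(t^2))$, with $\zeta_0$ as in (A.6), and $\zeta P_\kappa'/P_\kappa$ is bounded for $\zeta\ge1$. Therefore

$$U_2(t,x)=\frac{2\gamma}3\big(1+O(t^2)\big)\int_{t_0}^t\frac{dt'}{t'}\int_{|x'|\le t-t'}P_\kappa\!\left(\frac{t^2+t'^2-x'^2}{2tt'}\right)f(x-x')\,dx' . \tag{4.3}$$

The same formula holds for $U_0$ with $P_\kappa$ replaced by $1$.

Now $P_\kappa(\zeta)\asymp\zeta^\kappa$ for $\zeta\ge1$. The argument in (4.3) is at most $t/t'$, and it is at least $3t/8t'$ when $|x'|\le t/2$. This gives

$$0\le sX_2(t,0)\le Ct^{\sigma+\kappa-2},\qquad 0\le sX_0(t,0)\le Ct_0^\kappa\,t^{\sigma-2}\ln(t/t_0). \tag{4.4}$$

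For $t\ge8t_0$, keeping only $t'\le2t_0$ gives also $sX_2(t,0)\ge ct^{\sigma+\kappa-2}$.

Both upper bounds in (4.4) are $O(t^{\sigma+\kappa-2})$, and $\sigma+\kappa>2$. They improve the provisional assumption up to a small time $t_1<1$ depending only on $\nu$. By continuity, the solution exists and all these estimates hold on $[t_0,t_1]$. We take $t_1$ small enough that $H\ge1$ there.

At large argument, $P_\kappa(\zeta)\sim\Gamma(\kappa+\frac12)(2\zeta)^\kappa/\big(\sqrt\pi\,\Gamma(\kappa+1)\big)$. Dominated convergence reduces the inner integral in (4.3) at $x=0$ to the Beta integral $\int_0^1(1-\theta^2)^\kappa f(\theta)\,d\theta$. Restoring units, as $t_0/t\to0$ and $t/t_*\to0$,

$$\frac{\delta G}{G}\equiv\frac{\rho_{vac}}\rho=\big(1+o(1)\big)\,\frac{3\,\Gamma(\kappa+\frac12)}{2^{\sigma+1}\kappa\,\Gamma(\frac\sigma2)\,\Gamma(\kappa+\frac{\sigma+1}2)}\;c_\Box\left(\frac t\xi\right)^{\sigma}\left(\frac t{t_0}\right)^{\kappa}. \tag{4.5}$$

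We will also need the Cauchy data at $t_1$. For a function $z(t)$, put

$$\mathbf Y[X]=\big(X,\;(\partial_t+\partial_x+z)X,\;(\partial_t-\partial_x+z)X\big), \tag{4.6}$$

and read inequalities between such triples componentwise.

Let $F(x)=(1+|x|)^{\sigma-2}$. From (4.3), $0\le sU_2\le Ct^\kappa F$ and $|U_0|\le Ct_0^{\kappa-1}F$ for $t\le t_1$, while $sU_2\ge cF$ for $t_1/2\le t\le t_1$. Integration of (2.5) along characteristics gives

$$(\partial_t\pm\partial_x)U_j(t_1,x)=\int_{t_0}^{t_1}\big[q_jU_j+\gamma v\rho f\big]\big(t',\,x\pm(t_1-t')\big)\,dt' .$$

The second term has sign $s$ and contributes at most $Ct_0^{\kappa-1}F$, since $v\rho\le C/t_0$. For $j=2$ the first term also has sign $s$, and its contribution has size $\asymp F$ because $\kappa>1$. Thus at $t=t_1$, with $z=\frac32H$,

$$cF\le s\,\mathbf Y[X_2]\le CF,\qquad |\mathbf Y[X_0]|\le Ct_0^{\kappa-1}F . \tag{4.7}$$

## 5 Solution Beyond the Matter Era

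After $t_1$ the nonlocal term is no longer a small correction. Introduce

$$\Pi=s\left[\tfrac14(X_2-X_0)-\Lambda\right],\qquad Q(t)=\Pi(t,0),\qquad D=\partial_t^2+3H\partial_t-\partial_x^2-8H^2 .$$

Eqs. (2.2) and (2.4) give, without approximation,

$$\dot H=-\tfrac32H^2-\tfrac12sQ,\qquad D\Pi=s\left[2H^2(X_0+4\Lambda)-m^2\Lambda\right]-m^2\Pi . \tag{5.1}$$

We compare $\Pi$ with the $x$-independent solution $\psi(t)$ of $D\psi=0$ having $\psi(t_1)=1$ and $\dot\psi(t_1)=H(t_1)$. Since $\frac d{dt}(a^3\dot\psi)=8H^2a^3\psi$, one has $\psi\ge1$ and $\dot\psi>0$.

For $s=-1$ choose $z=\frac32H$ in (4.6). For $s=+1$ choose the function $z(H,Q)$ of Appendix B, which equals $\frac32H$ at $t_1$ because $Q(t_1)\le1\le H(t_1)$.

Given $\ell\ge1$, Eq. (4.7) and $F\ge1/(1+|x|)$ show that for small enough $\epsilon$

$$2b\,\mathbf Y[\psi]\le\mathbf Y[\Pi]\le B\,\mathbf Y[\psi]\qquad(t=t_1,\ |x|\le\ell). \tag{5.2}$$

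Here $b=c/\ell$ with $c$ independent of $\ell$, and $B$ depends on $\ell$ and $\nu$. Fix $\ell$ so large that $\ell>2+14/\sqrt b$. Then $\ell$, $b$ and $B$ depend only on $\nu$.

We now cut $f$ off at $|x|=\ell$. This changes nothing in the triangle $\mathcal T=\{|x|\le\ell-t\}$. It preserves the upper bounds in (4.7) and confines $X_j$ to $|x|\le2\ell$ for $t\le\ell$.

Let $[t_1,t_f)$, with $t_f\le\ell$, be the maximal interval on which the solution exists and

$$b\,\mathbf Y[\psi]<\mathbf Y[\Pi]<2B\,\mathbf Y[\psi]\qquad\text{in }\mathcal T. \tag{5.3}$$

On this interval $Z=Q/\psi$ lies between $b$ and $2B$. For $s=-1$, $H$ stays positive because $\dot H\ge-\frac32H^2$. For both signs $z>0$ and $\dot Q+zQ>0$.

The conditions (A.2) of the comparison principle hold on the same interval. For $s=-1$ the quantity $\chi$ defined there equals $8H^2+\frac34Q$. For $s=+1$ the conditions are verified in Appendix B. We will show that $t_f<\ell$ and that (5.3) improves itself, so that the solution must end at $t_f$.

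Consider first the length of the interval. For $s=+1$ one has $\ddot v=-\frac34Qv\le-\frac34bv$. By Sturm comparison, $v$ cannot stay positive for longer than $2\pi/\sqrt{3b}$.

For $s=-1$, take any time $t'$ and put $\tau=(b\psi(t'))^{-1/2}$. After $t'$, one has $\dot H\ge1/(3\tau^2)$ whenever $H\le1/(3\tau)$. Hence $H\ge1/(3\tau)$ from $t'+\tau$ on. The function $y=\dot\psi/\psi$ obeys

$$\dot y=8H^2-3Hy-y^2 , \tag{5.4}$$

so from then on $\dot y\ge4/(9\tau^2)$ whenever $y\le1/(3\tau)$. Thus $y\ge1/(3\tau)$ from $t'+\frac74\tau$ on, and $\psi$ has doubled before $t'+4\tau$. The successive doubling times are bounded by a geometric series of ratio $1/\sqrt2$. For both signs, therefore,

$$t_f-t_1\le14/\sqrt b,\qquad t_f<\ell-1 . \tag{5.5}$$

Next we relate $\psi$ to $H$. For $s=+1$, $H$ decreases, and as long as $H\ge-1$ Eqs. (5.4) and (5.5) give $y\le C$ and $\psi\asymp1$. We call the final phase the period $H\le-1$ when $s=+1$, and the whole interval when $s=-1$. In the final phase set

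$$dN=|H|\,dt,\qquad u=\frac y{|H|},\qquad \omega=\frac{\psi}{3H^2}.$$

With a prime for $d/dN$, Eqs. (5.1) and (5.4) become

$$u'=8+\tfrac32(s-Z\omega)u-u^2,\qquad \omega'=\omega\,(u-3s-3Z\omega). \tag{5.6}$$

Initially $0<u\le C$ and $\omega\asymp1$. Since $u'<0$ for $u\ge4$, the bound $u\le C$ persists. Then $\omega'<0$ for large $\omega$, so $\omega\le C$. This in turn makes $u'>0$ for small $u$, so $u$ stays away from zero. For $s=-1$, where $u$ starts at $1$, we get $u\ge c$.

For a lower bound on $\omega$, consider any period in which $2B\omega\le1/10$. If $s=-1$, then $\omega$ increases during it. If $s=+1$, then $u'\ge8+1.35u-u^2\ge1$ for $0\le u\le3.4$. After at most $3.4$ units of $N$, therefore, $u\ge3.4$ and $\omega$ increases. Until then $\omega'/\omega\ge-3.3$, so $\omega$ falls by at most a fixed factor. Hence $\omega\asymp1$. Using also (B.2), on all of $[t_1,t_f)$

$$\psi\asymp Q\asymp1+H^2,\qquad \dot\psi+z\psi\ge c\,\psi^{3/2}. \tag{5.7}$$

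We now show that the trace channel stays small. The functions $A_\pm=(\partial_t\pm\partial_x)X_0$ satisfy

$$(\partial_t\mp\partial_x)A_\pm=-\tfrac32H(A_++A_-)-m^2X_0+\gamma\rho f .$$

Let $n(t)=\int(|A_+|+|A_-|)\,dx$. Compact support gives $|X_0|\le n$ and $\int|X_0|\,dx\le Cn$. Moreover $\rho=3H^2-3sQ-4\Lambda-X_0(t,0)$, so $|\rho|\le C\psi+n$. The $L^1$ estimate for the two transport equations is then

$$\dot n\le(3H_-+C)\,n+C|\gamma|\psi,\qquad H_-=\max(-H,0). \tag{5.8}$$

Put $\Theta=\psi$ for $s=-1$ and $\Theta=1+H^2$ for $s=+1$. In both cases

$$\dot\Theta/\Theta\ge3H_-+c|H|-C .$$

For $s=-1$ this is the bound $u\ge c$. For $s=+1$ and $H\ge0$ all terms are bounded. For $s=+1$ and $H<0$ it follows from (5.7) and the identity $\dot\Theta/\Theta=|H|\,[3+(Q-3)/\Theta]$.

The ratio $r=n/\Theta$ thus obeys $\dot r+c|H|r\le Cr+C|\gamma|$. Gronwall's inequality, with (4.7) and (5.5), gives

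$$\sup r+\int_{t_1}^{t_f}|H|\,r\,dt\le Ct_0^{\kappa-1}. \tag{5.9}$$

By (5.1) and (5.7), in $\mathcal T$ one has $|D\Pi|\le e(t)(\dot\psi+z\psi)$ with $e=C(|H|r+\epsilon)$. Consequently

$$\int_{t_1}^{t_f}e\,dt\le C\epsilon^{\kappa-1}. \tag{5.10}$$

Take $\epsilon$ small enough that this is less than $b/2$. The comparison principle (A.3), applied to (5.2), then gives

$$\tfrac32b\,\mathbf Y[\psi]\le\mathbf Y[\Pi]\le\tfrac32B\,\mathbf Y[\psi]\qquad\text{in }\mathcal T .$$

If the solution extended beyond $t_f$, then (5.3) would extend too, contrary to the choice of $t_f$. So the solution ends at $t_f$.

If $H$ were bounded, then (5.7), (5.9) and the criterion of Section 2 would continue the solution. Hence $H$ is unbounded. As $\psi$ is monotone, (5.7) now gives

$$t_f\asymp t_*,\qquad H\to-s\,\infty\quad\text{as }t\to t_f . \tag{5.11}$$

These estimates also determine $w_{vac}=p_{vac}/\rho_{vac}$, because $1-3w_{vac}=X_0(t,0)/\rho_{vac}$. For $t\le t_1$ we use (4.4) and the lower bound that follows it. For $t\ge t_1$ we use (5.9) and $|\rho_{vac}|\ge3Q-3|\Lambda|-n\ge c\psi$. The result is

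$$\left|w_{vac}-\tfrac13\right|\le C\,(t_0/t)^{\kappa-1},\qquad 8t_0\le t<t_f . \tag{5.12}$$

## 6 Power Law at the Final Singularity

The memory of the nonlocal term enters (5.6) only through $Z(t)$. We first show that $Z$ has a limit at $t_f$.

Given $\delta>0$, choose $t_2$ with $\int_{t_2}^{t_f}e\,dt<\delta$. Let $\hat\Pi$ solve $D\hat\Pi=0$ with the Cauchy data of $\Pi$ at $t_2$. By (A.3), $|Q-\hat\Pi(t,0)|\le\delta\psi$ for $t\ge t_2$.

The data $\mathbf Y[\hat\Pi]$ at $t_2$ are uniformly continuous in $x$. So there is a $d>0$ such that any translation by at most $d$ changes them by at most $\delta\,\mathbf Y[\psi]$. Since $D$ commutes with translations, (A.3) preserves this property at all later times.

Let $t_3=\max(t_2,t_f-d)$, and let $\hat\psi(t)$ be the $x$-independent solution with the Cauchy data of $\hat\Pi$ at the point $(t_3,0)$. As $\hat\Pi$ is even in $x$, we have $|\mathbf Y[\hat\Pi-\hat\psi]|\le\delta\,\mathbf Y[\psi]$ at $t_3$ for $|x|\le d$. One more use of (A.3) gives

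$$|Z-\hat\psi/\psi|\le2\delta,\qquad t_3\le t<t_f .$$

By the Wronskian identity, the derivative of $\hat\psi/\psi$ is a constant divided by $a^3\psi^2$. This ratio is therefore monotone, and being bounded it converges. Since $\delta$ was arbitrary, $Z$ tends to a limit $Z_\infty\ge b$.

Now put $\Omega=Z_\infty\omega$. The pair $(u,\Omega)$ stays in a compact subset of the open positive quadrant, and $Z\omega=\Omega+o(1)$. Also $N\to\infty$, because $\psi\to\infty$ while $(\ln\psi)'=u$ is bounded. The limiting form of (5.6) has the positive fixed point

$$u_*=s+\frac{\sqrt{57}}3,\qquad \Omega_*=\frac{u_*}3-s . \tag{6.1}$$

The system is of predator-prey type, and Volterra's function $V=u-u_*\ln u+\frac32(\Omega-\Omega_*\ln\Omega)$ satisfies

$$V'=-\left(1+\frac8{uu_*}\right)(u-u_*)^2-\frac92(\Omega-\Omega_*)^2+o(1). \tag{6.2}$$

On the compact set, the two quadratic terms dominate a positive multiple of $V-\min V$. Hence $(u,\Omega)\to(u_*,\Omega_*)$.

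Eq. (5.1) then gives $\frac d{dt}|H|^{-1}=-\frac32(s+Z\omega)\to-u_*/2$. Integrating back from $t_f$,

$$(t_f-t)H\to-\alpha_s,\qquad a=(t_f-t)^{\alpha_s+o(1)},\qquad \alpha_s=\frac{-3+s\sqrt{57}}8 . \tag{6.3}$$

The scalar curvature $R=6(\dot H+2H^2)$ obeys $(t_f-t)^2R\to6\alpha_s(2\alpha_s-1)\ne0$. The end point is thus a curvature singularity.

## 7 Conclusions

We have determined the causal evolution of a flat, initially expanding dust universe under Eq. (1.1). For each $0<\nu<1$ there is an $\epsilon_0>0$ such that the following holds whenever $c_\Box\neq0$ and the parameter $\epsilon$ of Eq. (4.1) is below $\epsilon_0$. The retarded solution is unique, and it ends in a curvature singularity at a time

$$t_f\asymp\xi\,|c_\Box|^{-\nu/(1+\kappa\nu)}\left(\frac{t_0}\xi\right)^{\kappa\nu/(1+\kappa\nu)},\qquad\kappa=\frac{\sqrt{137}-3}6 . \tag{7.1}$$

For $\nu=1/3$ the last exponent is about $0.33$. Near $t_f$,

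$$a=(t_f-t)^{(\sqrt{57}-3)/8+o(1)}\quad(c_\Box>0),\qquad a=(t_f-t)^{-(\sqrt{57}+3)/8+o(1)}\quad(c_\Box<0). \tag{7.2}$$

These laws replace the formal solution (1.2). Anti-screening makes the universe recollapse, even with $\Lambda=3/\xi^2$ and $m=1/\xi$, and a final accelerated expansion occurs only for screening. The second exponent in (7.2) is the one found in [5] for a different model with an integer power of $\Box$. Here both exponents are proved to be attained, for fractional powers as well.

One feature of the effective Friedmann equations of [1,3] is confirmed. By (5.12), the vacuum fluid has $w_{vac}\simeq1/3$ at all times $t\gg t_0$, up to the singularity. Its magnitude is different. By (4.5), $\delta G/G$ in the matter era carries an extra factor $(t/t_0)^\kappa$, which exceeds $10^7$ when $t/t_0=10^5$.

For anti-screening of arbitrary strength we have obtained a weaker statement for a larger class of universes. Under the conditions (3.1), the matter density vanishes within the time (3.4), and until then $0\le p_{vac}\le\rho_{vac}/3$.

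All these results concern Eq. (1.1) as written, with retarded boundary conditions at $t_0$. We have not evaluated $\epsilon_0$ or the constants implied in (7.1), and we have not determined the final state when $\epsilon$ is large. Since $t_f\to0$ as $t_0\to0$, the singularity cannot be avoided by starting the dust evolution earlier.

## Appendix

## A Comparison Principle and Riemann Functions

The positivity argument used here is of the classical type for hyperbolic equations in two variables [11]. Let $(\partial_t^2-\partial_x^2-q(t))U=S$, let $\lambda(t)$ be locally Lipschitz, and put $Y_\pm=(\partial_t\pm\partial_x+\lambda)U$. Then

$$(\partial_t+\lambda)U=\tfrac12(Y_++Y_-),\qquad(\partial_t\mp\partial_x)Y_\pm=\chi U+\lambda Y_\mp+S,\qquad\chi=q+\dot\lambda-\lambda^2 . \tag{A.1}$$

Suppose that $\lambda\ge0$, and that $\chi\ge0$ almost everywhere. Integration along the lines of constant $x$ and constant $x\pm t$ turns (A.1) into a Volterra system with nonnegative, locally bounded coefficients. By its convergent Neumann series, $(U,Y_+,Y_-)$ is nonnegative in a characteristic triangle if it is nonnegative on the base and $S\ge0$. The same is true if a nonnegative source is added to the first equation.

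For the operator $D$ of Section 5, take $U=vX$, $q=\ddot v/v+8H^2$ and $\lambda=z-\frac32H$. The triple is then $v\,\mathbf Y[X]$, and the two conditions read

$$z\ge\tfrac32H,\qquad\chi=\dot z-z^2+3Hz+8H^2\ge0 . \tag{A.2}$$

Let $\psi(t)>0$ solve $D\psi=0$ with $\dot\psi+z\psi>0$, and let $|DX|\le e(t)(\dot\psi+z\psi)$. Suppose that $c_-\mathbf Y[\psi]\le\mathbf Y[X]\le c_+\mathbf Y[\psi]$ on the base $t=t'$, for real numbers $c_\pm$. Then throughout the triangle

$$\Big(c_--\int_{t'}^te\Big)\mathbf Y[\psi]\le\mathbf Y[X]\le\Big(c_++\int_{t'}^te\Big)\mathbf Y[\psi]. \tag{A.3}$$

Indeed, each of the two differences, multiplied by $v$, solves (A.1) with source $ve\psi\ge0$ in the first equation and $v[e(\dot\psi+z\psi)\pm DX]\ge0$ in the other two.

The Riemann function $W(t,t',x)$, which is twice the retarded Green's function, solves

$$W=1+\tfrac12\iint qW , \tag{A.4}$$

where the integral extends over the causal diamond between $(t',0)$ and $(t,x)$. We use three of its properties.

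First, if $q\ge0$, iteration gives $W\ge1$. The diamonds grow along causal rays from $(t',0)$, so $W(t,t',(t-t')\theta)$ is nondecreasing in $t$ for $|\theta|\le1$.

Second, if $q\ge\bar q$ and the Riemann function $\bar W$ of $\bar q$ is nonnegative, the Neumann series in $q-\bar q$ gives $W\ge\bar W$.

Third, if some $\lambda\ge0$ satisfies $\dot\lambda+\lambda^2\le q$, the positivity argument for (A.1) applies with time reversed. The advanced Green's function is then nonnegative. It is the transpose of the retarded one, so $W\ge0$.

We also need the Legendre form of $W$, which goes back to Riemann. For $q=l(l+1)\eta^2/\sin^2\eta t$,

$$W=P_l(\zeta),\qquad\zeta=1+\frac{\cos\eta x-\cos\eta(t-t')}{\sin\eta t\,\sin\eta t'} . \tag{A.5}$$

To check this, note that $\zeta=1$ on the light cone, and that

$$\zeta_t^2-\zeta_x^2=\frac{\eta^2(\zeta^2-1)}{\sin^2\eta t},\qquad\zeta_{tt}-\zeta_{xx}=\frac{2\eta^2\zeta}{\sin^2\eta t}.$$

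The wave equation thus reduces to Legendre's equation. The hyperbolic case follows from $\eta\to i\eta$. For $\eta\to0$, where $q=l(l+1)/t^2$,

$$W=P_l(\zeta_0),\qquad\zeta_0=\frac{t^2+t'^2-x^2}{2tt'} . \tag{A.6}$$

## B Passage Through the Turning Point

For $s=+1$ the choice $z=\frac32H$ gives $\chi=8H^2-\frac34Q$, which is negative near $H=0$. We take instead

$$z=\sqrt Q\,\phi(h),\qquad h=\frac H{\sqrt Q},\qquad\phi(h)=\begin{cases}\frac25-h,&h\le0,\\[2pt] \frac25-\frac7{10}h+3h^2,&0\le h\le\frac13,\\[2pt] \frac32h,&h\ge\frac13 .\end{cases} \tag{B.1}$$

The function $\phi$ is Lipschitz and positive, and it grows linearly at both ends. On the middle interval $\phi-\frac32h=(1-3h)(\frac25-h)\ge0$. Therefore

$$z\ge\tfrac32H,\qquad z\ge c\,\big(|H|+\sqrt Q\big). \tag{B.2}$$

On the three intervals $\phi-h\phi'$ equals $\frac25$, $\frac25-3h^2$ and $0$, so it is never negative. Almost everywhere in time,

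$$\dot z=\phi'\dot H+\frac{\phi-h\phi'}{2\sqrt Q}\,\dot Q .$$

At a corner of $\phi$ either one-sided derivative may be used, since $\dot h=0$ almost everywhere on a level set of $h$. Inserting $\dot H=-\frac12Q(1+3h^2)$ and the inequality $\dot Q\ge-zQ$, which follows from (5.3), one obtains

$$\chi\ge\tfrac12Q\,E(h),\qquad E=16h^2+6h\phi-3\phi^2-\phi'\,(1+3h^2-h\phi). \tag{B.3}$$

On the three intervals, with exact decimal coefficients,

$$E=\begin{cases}11(h+0.2)^2+0.08,\\ (0.22-2.2h+8.12h^2)+h^3(6.3-9h),\\ 16h^2-1.5 .\end{cases} \tag{B.4}$$

The first expression is positive. In the second, the quadratic has negative discriminant and the remaining term is nonnegative for $0\le h\le\frac13$. The third is positive for $h\ge\frac13$. Thus both conditions (A.2) hold through expansion, turnaround and collapse.

## References

[1] H. W. Hamber and R. M. Williams, *Nonlocal effective gravitational field equations and the running of Newton's G*, Phys. Rev. D **72** (2005) 044026, hep-th/0507017.

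[2] H. W. Hamber and R. M. Williams, *Nonlocal effective field equations for quantum cosmology*, Mod. Phys. Lett. A **21** (2006) 735, gr-qc/0506137.

[3] H. W. Hamber and R. Toriumi, *Cosmological density perturbations with a scale-dependent Newton's G*, arXiv:1006.5214.

[4] D. López Nacir and F. D. Mazzitelli, *Running of Newton's constant and non integer powers of the d'Alembertian*, hep-th/0610031.

[5] L. Modesto and S. Tsujikawa, *Non-local massive gravity*, arXiv:1307.6968.

[6] P. G. Ferreira and A. L. Maroto, *A few cosmological implications of tensor nonlocalities*, arXiv:1310.1238.

[7] H. Nersisyan, Y. Akrami, L. Amendola, T. S. Koivisto, J. Rubio and A. R. Solomon, *Instabilities in tensorial nonlocal gravity*, arXiv:1610.01799.

[8] I. Salvador-García and G. Calcagni, *Cosmology of fractional gravity*, arXiv:2604.28188.

[9] L. Caffarelli and L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. Partial Differential Equations **32** (2007) 1245.

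[10] J. E. Galé, P. J. Miana and P. R. Stinga, *Extension problem and fractional operators: semigroups and wave equations*, arXiv:1207.7203.

[11] S. Agmon, L. Nirenberg and M. H. Protter, *A maximum principle for a class of hyperbolic equations and applications to equations of mixed elliptic-hyperbolic type*, Comm. Pure Appl. Math. **6** (1953) 455.
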